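# The systole of the generalized Bolza surfaces from one trace computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the hyperbolic surface obtained by identifying opposite sides of a regular $4g$-gon has systole $2\operatorname{arcosh}(1+2\cos\frac{\pi}{2g})$ for every $g\ge2$. We adjoin a half-turn to the surface group. One product of $2\times2$ matrices then shows that a shortest hyperbolic element of the larger group is a product of two half-turns. No classification of closed geodesics is needed. The same argument gives the systole for the regular $(4g+2)$-gon in every genus.

## 1. Introduction

Let $g\ge2$, and let $D$ be the regular $4g$-gon with interior angles $\pi/(2g)$ in the hyperbolic plane $\mathbb H$. Let $\Gamma$ be the group generated by the translations that pair opposite sides of $D$. The *generalized Bolza surface* is the closed genus $g$ surface $M_g=\mathbb H/\Gamma$. Its *systole* is the length of a shortest closed geodesic.

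**Theorem 1** (Ebbens, Iordanov, Teillaud and Vegter [6, Theorem 2]). *For every $g\ge2$,*
$$\operatorname{sys}(M_g)=2\operatorname{arcosh}\Big(1+2\cos\frac{\pi}{2g}\Big).$$

### Previous proofs

The case $g=2$ appears in Aurich and Steiner [1]. I know of two proofs for general genus. In both, the work lies in the lower bound.

* The proof in [6, Section 4 and Appendix B] covers all $g\ge2$. It cuts a closed geodesic into chords of $D$ and sorts them by the sides they join. It then proves a five-part lemma on single and consecutive chords, and treats four types of chord sequences.
* Bai, Gao and Wang [2] prove the formula for $g\ge4$. They bound the injectivity radius by determining which edges of the tiling a disc can meet, and make several of the comparisons by computer. They also treat the regular $(4g+2)$-gon for $g\ge7$.

### What is new

The contribution is a simpler proof of Theorem 1, given in Sections 2 and 3. Lemma 2 replaces the analysis of chords or discs by a single trace computation. Applying it requires only one isosceles triangle. The proof is the same for all $g\ge2$, uses no computer, and relies only on the textbook facts listed below.

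Section 4 deduces the other headline result of [6], that $\Theta(g)$ "dummy points" are necessary and sufficient for their Delaunay algorithm. Section 5 extends the $(4g+2)$-gon theorem of [2] from $g\ge7$ to all $g\ge2$.

Some ingredients are old. The geodesic that attains the systole is the one used in [2] and [6]. Using the hyperelliptic involution to study systoles is standard, as is bounding the systole from above by twice the distance between two Weierstrass points [3, 7, 8]. Trace computations like ours underlie the classical collar inequalities [4, Chapter 11]. The step that appears to be new is to obtain the matching lower bound by minimizing translation length over the group extended by the involution.

### Standard facts

All isometries preserve orientation. We write $|pq|$ for distance, $h_p$ for the half-turn about $p$, and $\ell(f)$ for the translation length of a hyperbolic isometry $f$. The following facts can be found in [4, 5].

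**(F1)** A hyperbolic $f\in\mathrm{PSL}_2(\mathbb R)$ satisfies $|\operatorname{tr}f|=2\cosh(\ell(f)/2)$. For $p\ne q$, the product $h_qh_p$ is hyperbolic, with translation length $2|pq|$.

**(F2)** If $\mathbb H/\Gamma$ is a closed hyperbolic surface, every nontrivial element of $\Gamma$ is hyperbolic. Only finitely many translation lengths lie below any given bound, and the least is the systole.

**(F3)** In a triangle with angles $A,B,C$ and opposite sides $a,b,c$, larger angles face longer sides, and
$$\cosh c=\frac{\cos A\cos B+\cos C}{\sin A\sin B}.$$
If $C=\pi/2$, then $\sinh a=\sinh c\,\sin A$.

We also use Poincaré's polygon theorem, which underlies the definition of $M_g$. It says that the $\Gamma$-translates of $D$ tile $\mathbb H$ side to side, and that two points of $D$ are $\Gamma$-equivalent exactly when the side pairings glue them together.

## 2. The half-turn lemma

**Lemma 2.** *Let $\mathbb H/\Gamma$ be a closed hyperbolic surface, and let $G$ be a group of isometries containing $\Gamma$ with index two. Put $W=\{p\in\mathbb H: h_p\in G\}$. Suppose that every geodesic line passes within distance $\operatorname{arsinh}1$ of a point of $W$. Then*
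$$\operatorname{sys}(\mathbb H/\Gamma)=2\min\{|pq| : p,q\in W,\ p\neq q\}.$$

*Proof.* If $u\in G$, then $u^2\in\Gamma$. So $u$ is the identity, a half-turn, or a hyperbolic element with $\ell(u)=\ell(u^2)/2$. By (F2) we may choose a hyperbolic $f\in G$ whose translation length $\ell$ is least **in $G$**.

Take $p\in W$ within distance $\operatorname{arsinh}1$ of the axis of $f$. Choose upper half-plane coordinates in which $f(z)=e^{\ell}z$ and $p=x+i$. The distance from $p$ to the imaginary axis is $\operatorname{arsinh}|x|$, so $|x|\le1$. In these coordinates
$$f=\begin{pmatrix}e^{\ell/2}&0\\0&e^{-\ell/2}\end{pmatrix},\qquad h_p=\begin{pmatrix}x&-1-x^2\\1&-x\end{pmatrix}.$$
(The second matrix has determinant $1$ and trace $0$, and it fixes $x+i$.) Therefore
$$|\operatorname{tr}(fh_p)|=2|x|\sinh\frac\ell2<2\cosh\frac\ell2=|\operatorname{tr}f|.$$

By the choice of $f$, the element $fh_p\in G$ is not hyperbolic. It is not the identity, since $f\ne h_p$. So it is a half-turn $h_q$ with $q\in W$. Thus $f=h_qh_p$ and $\ell=2|pq|$.

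Half-turns lie outside the index-two subgroup $\Gamma$, so $f=h_qh_p$ lies in $\Gamma$. Hence the systole is $\ell$. No two points of $W$ are closer than $p$ and $q$, since the product of their half-turns would be shorter than $f$. ∎

## 3. Proof of Theorem 1

Let $O$ be the centre of $D$, let $v_k$ be its corners in cyclic order, and let $m_k$ be the midpoint of the side $v_kv_{k+1}$.

**Step 1: the half-turns.** The side pairing that maps the opposite side onto $v_kv_{k+1}$ is $f_k=h_{m_k}h_O$. Since $h_Of_kh_O=f_k^{-1}$, the set $G=\Gamma\cup\Gamma h_O$ is a group containing $\Gamma$ with index two. Its set $W$ of half-turn centres is $\Gamma$-invariant and contains $O$ and every $m_k$.

Conversely, let $p\in W\cap D$. Since $h_p\in\Gamma h_O$, the points $p$ and $h_O(p)$ of $D$ are $\Gamma$-equivalent. If $p$ is interior to $D$, they coincide, so $p=O$. If $p$ is interior to the side $v_kv_{k+1}$, then $p=f_kh_O(p)=h_{m_k}(p)$, so $p=m_k$. Thus every point of $W$ is a translate of the centre, a midpoint or a corner of $D$.

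**Step 2: a tiling by one triangle.** The triangle $Om_kv_k$ has a right angle at $m_k$ and angle $\pi/(4g)$ at both $O$ and $v_k$. Hence $|Om_k|=|v_km_k|$. So $Om_{k-1}v_km_k$ is a rhombus, with right angles at $m_{k-1}$ and $m_k$. Its diagonal $m_{k-1}m_k$ cuts it into two congruent isosceles triangles, each with

$$\text{apex angle }\frac{\pi}{2g}\text{ (at $O$ or $v_k$)},\qquad\text{base angles }\frac\pi4 .$$

These $8g$ triangles and their $\Gamma$-translates triangulate $\mathbb H$. By Step 1, every point of $W$ is a vertex of the triangulation, and both ends of every base lie in $W$.

Let $s$ be the length of a base. By (F3),
$$\cosh s=1+2\cos\frac{\pi}{2g},\qquad\text{that is,}\qquad\sinh^2\frac s2=\cos\frac{\pi}{2g}<1.\tag{1}$$

**Step 3: every line passes close to $W$.** The triangles around an apex form a compact polygon bounded by bases, and these polygons cover $\mathbb H$. A geodesic line is unbounded, so it meets a base. It therefore passes within $s/2$ of an end of that base, which is a point of $W$. By (1), $s/2<\operatorname{arsinh}1$.

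**Step 4: the least distance in $W$ is $s$.** The ends of a base are at distance $s$, so it suffices to show that no two vertices are closer.

Every edge has length at least $s$, because $\pi/(2g)\le\pi/4$. In each triangle, each vertex is joined by an edge to a vertex with angle $\pi/4$. So by (F3) every altitude $t$ satisfies
$$\sinh t\ \ge\ \sinh s\,\sin\frac\pi4\ =\ \sqrt2\,\sinh\frac s2\cosh\frac s2\ >\ \sinh\frac s2.$$
Hence the open disc of radius $s/2$ about a vertex lies in its open star, that is, the union of the triangles at that vertex with their opposite sides removed. Two vertices not joined by an edge have disjoint open stars, so they too are at distance at least $s$.

By Step 3, Lemma 2 applies. By Step 4 it gives $\operatorname{sys}(M_g)=2s$, and (1) is the stated formula. ∎

## 4. Dummy points

For a finite nonempty set $Q\subset M_g$, let $\delta(Q)$ be the diameter of a largest open disc in $\mathbb H$ that contains no lift of a point of $Q$. The algorithm of [6] starts from a set that is *valid*, meaning that $\delta(Q)<\frac12\operatorname{sys}(M_g)$.

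**Corollary 3** (cf. [6, Theorem 1]). *The least size of a valid set lies between $4(g-1)$ and $29(g-1)$. In particular it is $\Theta(g)$.*

*Proof.* The systole is $2s$, so $Q$ is valid exactly when the open discs of radius $s/2$ about its points cover $M_g$. The surface has area $4\pi(g-1)$. By (1), each of these discs has area at most
$$2\pi\big(\cosh\tfrac s2-1\big)<2\pi(\sqrt2-1)<\pi .$$
So every valid set has more than $4(g-1)$ points.

For the upper bound we use the usual packing argument, as in [6]. Take a maximal set $Q$ whose points are pairwise at distance at least $s/2$. By maximality it is valid. The open discs of radius $s/4$ about its points are disjoint, and they are embedded because $s/4$ is less than half the systole. Each has area $2\pi(\cosh\frac s4-1)>\pi s^2/16$. Since $\cosh s\ge1+\sqrt2$, we have $s>3/2$. Therefore $|Q|<64(g-1)/s^2<29(g-1)$. ∎

## 5. The regular $(4g+2)$-gon

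Let $M_g'$ be the genus $g$ surface obtained by pairing opposite sides of the regular $(4g+2)$-gon with interior angles $2\pi/(2g+1)$. The following formula is proved in [2] for $g\ge7$.

**Theorem 4.** *For every $g\ge2$,*
$$\operatorname{sys}(M_g')=2\operatorname{arcosh}\Big(1+\cos\frac{\pi}{2g+1}+\cos\frac{2\pi}{2g+1}\Big).$$

*Proof.* Use the notation of Section 3 for the new polygon, and put $\beta=\pi/(4g+2)$. Step 1 holds unchanged. The side pairings now preserve the parity of the index of a corner, whereas $h_O(v_k)=v_{k+2g+1}$. So no corner lies in $W$, and $W$ consists of the translates of $O$ and of the $m_k$.

Put $r=|Om_k|$ and $s=|m_{k-1}m_k|$. The right triangle $Om_kv_k$ has angle $\beta$ at $O$ and angle $2\beta$ at $v_k$, so $\cosh r=\cos2\beta/\sin\beta$. Its hypotenuse $Ov_k$ bisects $m_{k-1}m_k$ perpendicularly. Hence
$$\sinh^2\frac s2=\sinh^2r\,\sin^2\beta=\cos^22\beta-\sin^2\beta<1,$$
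and so $\cosh s=1+\cos2\beta+\cos4\beta$.

The translates of the segments $m_{k-1}m_k$ cut $\mathbb H$ into compact polygons, one around each translate of the centre or of a corner. As in Step 3, every line passes within $s/2<\operatorname{arsinh}1$ of a point of $W$. By Lemma 2, it remains to show that distinct points of $W$ are at distance at least $s$.

*Two midpoints.* The four copies of $Om_kv_k$ around a midpoint form a rhombus whose sides are at distance $s/2$ from that midpoint. These rhombi have disjoint interiors, so distinct midpoints are at distance at least $s$.

*A centre and another point.* The open disc of radius $r$ about $O$ lies in the interior of $D$, so it contains no other point of $W$. Let $\varphi$ be the base angle of the isosceles triangle $Om_{k-1}m_k$. Applying (F3) to half of this triangle gives
$$\cot\varphi=\cosh r\,\tan\beta=\frac{\cos2\beta}{\cos\beta}<1.$$
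So $\varphi>\pi/4>2\beta$, and therefore $r>s$. ∎
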